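\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\avg}{\operatorname{avg}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lifespan outside a planar obstacle]
{Lifespan of small solutions to general quasilinear wave systems outside a planar obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small solutions of quasilinear wave systems outside a nontrapping obstacle in the plane, with the Dirichlet condition. The nonlinear terms may depend on the unknown as well as on its derivatives, and no null condition is assumed. We show that the lifespan bounds of Li--Zhou and Katayama for the scalar Cauchy problem remain true. In particular, quartic terms give global solutions, and cubic terms give the lower bound $c\ep^{-6}$, $c\ep^{-18}$ or $\exp(c\ep^{-2})$, according to the order of the terms free of derivatives. Upper bounds of the same order are proved for a model equation.
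\end{abstract}

\maketitle

\section{Introduction}

In this paper, we ask how long a small solution of a quasilinear wave equation lives outside an obstacle in the plane, when the nonlinear terms may contain the unknown itself. To be specific, let $\K$ be the closure of a nonempty, bounded, smooth open set in $\R^2$, with connected complement $\Om$. For $u=(u^1,\dots,u^m)$ and $U=(u,\pa u)$, consider
\begin{equation}\label{eq}
\begin{cases}
\Box u=H^{jk}(U)\pa_j\pa_k u+F(U),& t>0,\ x\in\Om,\\
u|_{\pa\K}=0,\quad (u,\pt u)|_{t=0}=(f,g).
\end{cases}
\end{equation}
Here $\Box=\pt^2-\Delta$, $\pa=(\pa_0,\pa_1,\pa_2)=(\pt,\nabla)$, and the $H^{jk}=H^{kj}$ are symmetric matrices. We assume that $H$ and $F$ are smooth and that, for some integers $2\le p\le q$,
\begin{equation}\label{order}
H(U)=O(|U|^{p-1}),\qquad F(U)=O(|U|^p),\qquad F(u,0)=O(|u|^q).
\end{equation}
The data are smooth on $\overline\Om$, vanish for $|x|>R_0$, satisfy the compatibility conditions to infinite order, and obey
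\begin{equation}\label{data}
\|f\|_{H^{200}}+\|g\|_{H^{199}}\le\ep .
\end{equation}
The lifespan $T_\ep$ is the maximal time of existence of the smooth solution.

For a single equation with no obstacle, the answer is part of the general theory of nonlinear wave equations. When $q\ge3$, it reads
\begin{equation}\label{table}
T_\ep\ge
\begin{cases}
c_0\ep^{-2},& p=2,\ q\ge3,\\
c_0\ep^{-6},& p=3,\ q=3,\\
c_0\ep^{-18},& p=3,\ q=4,\\
\exp(c_0\ep^{-2}),& p=3,\ q\ge5,\\
\infty,& p\ge4.
\end{cases}
\end{equation}
The third line is due to Katayama \cite{Ka}. For the others and their history, see Li and Zhou \cite{LZ}. Han and Zhou \cite{HZ} proved that the third line is optimal, owing to a combined effect of the cubic and quartic terms. Hidano, Wang and Yokoyama \cite{HWY} then analyzed this effect for the Cauchy problem for
\begin{equation}\label{model}
\Box u=|\pt u|^p+|u|^q
\end{equation}
with real exponents.

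In dimensions $n\ge3$, much of the general theory has been carried over to exterior domains. See \cite{KSS04,MS05} for nonlinear terms which involve only derivatives, \cite{DZ,DMSZ,MS10,HM} for terms which involve $u$, and \cite{MM,MR} for systems.

Much less is known for planar obstacles. Smith, Sogge and Wang \cite{SSW} proved the existence part of the Strauss conjecture for $\Box u=F(u)$, and blow up for single power nonlinearities was studied in \cite{ZH,LLWW}. For nonlinear terms with derivatives, we mention the almost global existence theorem of Kubo \cite{Ku}, the long time existence theorem of Lai, Ren and Xu \cite{LRX}, and the recent sharp results for quadratic quasilinear equations of Ding, Hou and Yin \cite{DHY} and Hou and Yin \cite{HY}. As far as we know, the existing results with derivatives require that $u$ itself be absent or that a null condition hold. Under \eqref{order} alone, the exterior version of \eqref{table} appears to have been open, even for a single equation.

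We prove all of \eqref{table} for systems outside a nontrapping obstacle. The first theorem is its last line.

\begin{theorem}\label{thm-1}
Let $\K$ be nontrapping and $p\ge4$. There is $\ep_0>0$, depending on $\K$, $H$, $F$ and $R_0$, such that \eqref{eq}--\eqref{data} has a unique global smooth solution whenever $\ep\le\ep_0$.
\end{theorem}

Theorem \ref{thm-1-2} below adds a rate of decay. The second theorem covers the remaining lines.

\begin{theorem}\label{thm-2}
Let $\K$ be nontrapping, $p\in\{2,3\}$ and $q\ge3$. There are $\ep_0,c_0>0$, depending on $\K$, $H$, $F$ and $R_0$, such that the lifespan for \eqref{eq}--\eqref{data} satisfies \eqref{table} whenever $\ep\le\ep_0$.
\end{theorem}

See Theorem \ref{thm-2-2} for bounds on the solution. In the other direction, the obstacle does not delay the blow up of the model equation beyond these times.

\begin{theorem}\label{thm-3}
Let $p\in\{2,3\}$ and $q\ge3$. There are $g\in C_c^\infty(\Om)$ and $C>0$ with the following property. If $0<\ep\le1$ and \eqref{model} has a solution in $C^2([0,T]\times\overline\Om)$ with the Dirichlet condition and data $(0,\ep g)$, then $T$ is at most the right side of \eqref{table} with $c_0$ replaced by $C$.
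\end{theorem}

\begin{remark}
If $p$ or $q$ is odd, the right side of \eqref{model} has only finitely many derivatives. Thus Theorem \ref{thm-3} proves optimality among smooth nonlinearities only for $p=2$, by taking $(\pt u)^2+u^q$ with $q$ even.
\end{remark}

\begin{remark}
The case $q=2$ is omitted from \eqref{table} because the general bound for the Cauchy problem, $T_\ep\ge c_0\ep^{-1}|\log\ep|^{-1/2}$, carries over without any decay estimate. Indeed, let $\La^2$ be the Dirichlet realization of $-\Delta$. Comparing $(\La^2+t^{-2})^{-1}$ with the resolvent on $\R^2$, we have
\[
\|\La^{-1}\sin(t\La)v\|_{L^2}\les\sqrt{\log(2+t)}\,\|v\|_{L^1\cap L^2}.
\]
The data contribute $O(\ep)$ to $\|u\|_{L^2}$, by \eqref{hardy} below. So the energy method gives $\mathcal E\les\ep+(1+T)\sqrt{\log(2+T)}\,\mathcal E^2$ for $\mathcal E=\sup_{t\le T}\|\pa^{\le200}u\|_{L^2}$. Section \ref{sec-6} gives $T_\ep\les\ep^{-1}$ for $(\pt u)^2+u^2$. We do not close this logarithmic gap.
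\end{remark}

We now describe the method. The basic idea is taken from \cite{HWY}. One keeps the energy of size $\ep$, lets a norm of lower order grow at the rate forced by the terms with derivatives, and estimates this norm through trace inequalities in $\dot H^s$ with $s<1/2$. Two further steps are needed for \eqref{eq}.

First, in a system, a term such as $u^1u^2\pa u^3$ is not a divergence; compare \cite{Li,MR}. We therefore measure the low norm on each region $\{t-|x|\le Q\}$ separately. These regions are domains of determinacy, and at late times every source is a divergence on them. This gives an estimate with no logarithmic loss, Proposition \ref{prop-key}.

Second, in the plane the usual integrated local energy estimate is available only for $\pt u$. This does not control the boundary values produced by the scaling field. We control them by the growing low norm instead. The resulting loop closes because a planar obstacle has small capacity relative to a large disc, which supplies a small constant in Proposition \ref{prop-loc}.

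Several tools are borrowed. The Hardy inequality near the light cone and the use of divergence form come from \cite{Li}. The use of the scaling field in place of the Lorentz boosts follows \cite{KS,MTT}, and the use of fewer scaling fields than translations follows \cite{KSS04,MS05}. The passage from the resolvent to local estimates is as in \cite{Bu03}.

Section \ref{sec-2} contains the linear estimates and Section \ref{sec-3} the nonlinear ones. Theorems \ref{thm-1}, \ref{thm-2} and \ref{thm-3} are proved in Sections \ref{sec-4}, \ref{sec-5} and \ref{sec-6}.

\subsection{Notation}
Write $x=r\omega$ with $\omega\in\mathbb S^1$. After a translation and a dilation, $0$ is interior to $\K$ and $\K\subset\{r<1\}$. Let $\Om_R=\Om\cap\{r<R\}$, and let $\|\cdot\|$ and $\|\cdot\|_R$ be the norms of $L^2(\Om)$ and $L^2(\Om_R)$. Implicit constants may depend on $R$. Fix a smooth $\chi=\chi(r)$, with values in $[0,1]$, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$.

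In Sections \ref{sec-2}--\ref{sec-5} we pose the data at $t=t_0$, where $t_0\ge R_0+128$ is a fixed power of two. Solutions and sources are then supported where $\rho:=t-r\ge1$. We use the weights
\[
\delta=\frac{r\rho}t,\qquad \mu_1=\frac1{r\log(2+r)},\qquad
\mu_2=\frac1\rho\Big(\frac tr\Big)^{9/10},\qquad \mu=\mu_1+\mu_2 .
\]
They satisfy $\delta\approx\min(r,\rho)$ and $\rho^{-1}\le\mu\les\delta^{-1}\les1$. Sums in $Q$ run over $1,2,4,\dots$. Set $\Sigma_Q=\{x\in\Om:Q\le\rho<2Q\}$ and, for $Q\ge t_0$, $I_Q=[Q,2Q]\cap[t_0,T]$. At a fixed time, define
\begin{gather*}
\|v\|_{\mathcal M}=\sup_{Q\ge1}Q^{-1/2}\|v\|_{L^2(\rho\le Q)},\qquad
\|v\|_{\mathcal N}=\sum_QQ^{-1/2}\|v/\mu\|_{L^2(\Sigma_Q)},\\
\|v\|_{\mathcal B}=\sum_QQ\|v\|_{L^\infty(\Sigma_Q)} .
\end{gather*}

Let $D=t\pt$, $E=r\pa_r$, $S=D+E$ and $\Omega=x_1\pa_2-x_2\pa_1$. We count $\Omega$ and $S$ as six derivatives each:
\[
\Ga^\al=\pa^\gamma\Omega^bS^c,\qquad [\al]=|\gamma|+6b+6c,\qquad
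|v|_k=\sum_{[\al]\le k}|\Ga^\al v| .
\]
The usual commutation relations, including $\Box S=(S+2)\Box$, are used without comment. Note that
\begin{equation}\label{locequiv}
|v|_k\approx\sum_{|\gamma|+6c\le k}|\pa^\gamma D^cv|\quad\text{on }\Om_R .
\end{equation}

\section{Preliminaries}\label{sec-2}

We begin with Hardy and trace inequalities. As above, $\La^2$ is the Dirichlet realization of $-\Delta$ in $\Om$.

\begin{proposition}[Hardy inequality]
If $v$ vanishes on $\pa\K$ and is supported in $\{\rho\ge1\}$, then
\begin{equation}\label{hardy}
\|\mu v\|\les\|\nabla v\| .
\end{equation}
Moreover, $\|\La^{-1}(\mu_1\varphi)\|\les\|\varphi\|$ for every $\varphi\in L^2(\Om)$.
\end{proposition}

\begin{proof}
Extend $v$ by zero, so that it vanishes on a disc $\{r\le r_*\}$. The bound for $\mu_1v$ is the one dimensional Hardy inequality in the variable $\log(r/r_*)$. It needs no condition on the support, and the last assertion is its dual.

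Next, $\mu_2\les\rho^{-1}+t^{-1/10}r^{-9/10}$. We integrate by parts in $r$, using $\rho^{-2}=\pa_r\rho^{-1}$ and $r^{-4/5}=5\pa_rr^{1/5}$. This gives $\|v/\rho\|\le2\|\pa_rv\|$ and $\|r^{-9/10}v\|\le10\|r^{1/10}\pa_rv\|$. Since $r\le t$, \eqref{hardy} follows.
\end{proof}

\begin{proposition}[Trace inequalities]
We have
\begin{gather}
\|v\|_{L^2(1\le\rho\le Q)}\les Q^{1/20}\|\La^{1/20}v\|,\label{tr1}\\
\|\La^{-19/20}v\|\les\int_0^\infty r^{19/20}\|v(r\cdot)\|_{L^2_\omega}\,dr.\label{tr2}
\end{gather}
\end{proposition}

\begin{proof}
On $\R^2$, for $0<s<1/2$ and $1/k=1/2-s$, one has
\[
\|r^{1/2}v\|_{L^k(dr;L^2_\omega)}\les\|v\|_{\dot H^s},\qquad
\sup_{r>0}r^s\|v(r\cdot)\|_{L^2_\omega}\les\|v\|_{\dot H^{1-s}} ;
\]
see \cite[Propositions 2.2 and 2.4]{HWY} and \cite{FW}. The extension by zero satisfies $\|v\|_{\dot H^\sigma(\R^2)}\le\|\La^\sigma v\|$ for $\sigma=0,1$, and hence for $0\le\sigma\le1$ by interpolation. Take $s=1/20$. Then \eqref{tr1} follows by H\"older's inequality and \eqref{tr2} by duality.
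\end{proof}

The nontrapping assumption enters only through the following known estimate: for every $R$,
\begin{equation}\label{res}
\sup_{\nu\in\R,\ 0<|\sigma|\le1}(1+|\nu|)\,
\big\|1_{\Om_R}\big(\La^2-(\nu+i\sigma)^2\big)^{-1}1_{\Om_R}\big\|_{L^2\to L^2}<\infty .
\end{equation}
See \cite[Section 2]{BGT} and \cite{Bu03}. The low frequency part, in dimension two as well, is in \cite[Appendix B]{Bu98}.

\begin{proposition}[Local estimates]
Let $v|_{\pa\K}=0$ and $\Box v=\Phi+\Psi$ on $[t_0,T]\times\Om$, with $\Psi$ supported in $\{r\le2\}$. Then
\begin{equation}\label{le}
\|\pa v\|_{L^\infty L^2}+\|\pt v\|_{L^2L^2(\Om_R)}
\les\|\pa v(t_0)\|+\|\Phi\|_{L^1L^2}+\|\Psi\|_{L^2L^2}.
\end{equation}
If the data and $\Phi$ vanish, and $\Psi=0$ for $t\notin I_Q$, then
\begin{equation}\label{le2}
\|\La^{1/20}v(t)\|\les Q^{9/20}\|\Psi\|_{L^2L^2}.
\end{equation}
\end{proposition}

\begin{proof}
Multiply the spectral measure of $\La$ by $1_{\Om_R}$ on both sides. By Stone's formula and \eqref{res}, the result has a density of norm $O(\nu/(1+\nu))$. Kato's smoothing theorem \cite{Kato} therefore gives
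\begin{equation}\label{kato}
\|\La^{-b}e^{it\La}\varphi\|_{L^2(\R\times\Om_R)}\les\|\varphi\|,\qquad b=0,\ 1/2 .
\end{equation}
The case $b=0$ and Duhamel's formula bound the contributions of the data and of $\Phi$ to \eqref{le}. For the contribution of $\Psi$, apply Plancherel's theorem in $t$ to $e^{-\sigma t}\pt v$, use \eqref{res}, and let $\sigma\downarrow0$. This bounds the local norm, and then the energy identity bounds $\|\pa v\|$.

In the situation of \eqref{le2}, the dual of \eqref{kato} with $b=1/2$ gives $\|\La^{1/2}v\|\les\|\Psi\|_{L^2L^2}$. The dual Hardy inequality gives $\|v\|\les\|\Psi\|_{L^1L^2}\le Q^{1/2}\|\Psi\|_{L^2L^2}$. Now interpolate.
\end{proof}

The next proposition is our estimate for the low norm.

\begin{proposition}\label{prop-key}
Let $v|_{\pa\K}=0$ and $\Box v=\pa_jG^j+P+\Psi$, with $\Psi$ supported in $\{r\le2\}$. Then, for $Q\ge1$,
\begin{align*}
Q^{-1/2}\|v(t)\|_{L^2(\rho\le Q)}\les{}&Q^{-1/2}\|(v,\pt v,G^0)(t_0)\|\\
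&+\int_{t_0}^t\min(1,\tau/Q)^{9/20}\big(\|G(\tau)\|_{\mathcal M}+\|P(\tau)\|_{\mathcal N}\big)d\tau\\
&+\sum_{t_0\le Q'\le\min(t,2Q)}(Q'/Q)^{9/20}\|\Psi\|_{L^2(I_{Q'}\times\Om)} .
\end{align*}
\end{proposition}

\begin{proof}
By Duhamel's formula and an integration by parts in time, $v$ is the sum of the homogeneous solution with data $(v,\pt v-G^0)(t_0)$ and of
\[
\int_{t_0}^t\Big[\cos((t-\tau)\La)G^0+\frac{\sin((t-\tau)\La)}\La
\big(\pa_1G^1+\pa_2G^2+P+\Psi\big)\Big]d\tau .
\]
The data have bounded support, so the homogeneous solution is bounded in $L^2$ by the dual Hardy inequality. The function $\rho$ does not decrease along future directed causal curves. Hence a source supported in $\{\rho\ge Q\}$ has no effect in $\{\rho<Q\}$.

In particular, we may replace $G$ by $1_{\rho\le Q}G$, whose $L^2$ norm is at most $\min(Q,\tau)^{1/2}\|G\|_{\mathcal M}$. Since $\La^{-1}\pa_1$ and $\La^{-1}\pa_2$ are bounded on $L^2$, this takes care of $G$. Only times $\tau\le2Q$ matter for $\Psi$, and its contribution is bounded by \eqref{tr1} and \eqref{le2}.

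Consider $P$ at times $\tau\le2Q$, and write $P=P_1+P_2$ with $P_i=\mu_iP/\mu$. Then
\[
\|\La^{-1}P_1\|\les\|P/\mu\|\les\tau^{1/2}\|P\|_{\mathcal N}.
\]
The integral of $r^{9/10}\mu_2^2\,dr$ over the radii in $\Sigma_{Q'}$ is $O(\tau^{9/10}/Q')$. So \eqref{tr2} and the Cauchy--Schwarz inequality on each $\Sigma_{Q'}$ give
\[
\|\La^{-19/20}P_2\|\les\tau^{9/20}\|P\|_{\mathcal N}.
\]
We estimate the contribution of $P_1$ in $L^2$, and that of $P_2$ by \eqref{tr1}. Both are of the required size.

Finally, let $\tau>2Q$. On $\{\rho\le Q\}$ we have $r\ge\tau/2$ and $\mu\approx\rho^{-1}$. Put
\[
\tilde G=-1_{\rho\le Q}\,\frac x{r^2}\int_r^\infty P(\tau,r'\omega)\,r'dr' .
\]
Then $P-\operatorname{div}\tilde G$ is supported in $\{\rho\ge Q\}$, so we may replace $P$ by $\operatorname{div}\tilde G$. We have $\|\tilde G(\tau,r\cdot)\|_{L^2_\omega}\les\tau^{-1/2}\|P\|_{\mathcal N}$, and hence $\|\tilde G\|\les Q^{1/2}\|P\|_{\mathcal N}$. We conclude as for $G$.
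\end{proof}

The last two propositions of this section replace the Klainerman--Sobolev inequality. Given a point with $r\ge3$ and $\rho\ge1$, let $\avg$ denote the mean over the radii $r'$ with $|r'-r|\le\delta/2$, at fixed $t$ and $\omega$. On this interval, $r$, $\rho$ and $\delta$ change by bounded factors.

\begin{proposition}
For smooth $v$,
\begin{gather}
\delta|\pa^2v|\les|\pa v|_6+r|\Box v|,\label{ks1}\\
\avg\,\delta|\pa v|\les\avg\big(|v|_{12}+\delta r|\Box v|\big).\label{ks2}
\end{gather}
\end{proposition}

\begin{proof}
We have $r^2\Delta=E^2+\Omega^2$ and
\begin{equation}\label{dtt}
t^2\pt^2=S^2-S-2ES+E^2+E .
\end{equation}
Insert these in $r^2\Box v$ and multiply by $\rho/(t+r)$. We obtain
\[
\delta^2\pa_r^2v=a_1\delta\pa_rv+a_2\delta\pa_rSv
+\frac\rho{t+r}\Big(\frac{r^2}{t^2}(S^2v-Sv)-\Omega^2v-r^2\Box v\Big),
\]
where $a_1,a_2$ are smooth functions of $r/t\in[0,1]$. Since $|Sv|\les t|\pa v|$ and $|\Omega v|\le r|\pa v|$, this gives \eqref{ks1} for $\pa_r^2v$. The other second derivatives are reduced to this one by
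\begin{equation}\label{rad}
|\pa v|\les|\pa_rv|+r^{-1}(|Sv|+|\Omega v|).
\end{equation}

The same identity shows that $\phi=\delta\pa_rv-(a_1+\pa_r\delta)v-a_2Sv$ satisfies $\delta|\pa_r\phi|\les|v|_{12}+\delta r|\Box v|$. The mean of $\phi$ against a bump function adapted to the interval is $O(\avg|v|_6)$, by an integration by parts. Thus $\sup|\phi|$ over the interval is bounded by the right side of \eqref{ks2}. Now use \eqref{rad}.
\end{proof}

\begin{proposition}\label{prop-ann}
Fix $t\ge t_0$. Suppose that $r^2|\Delta v|\le A(r/t)^\beta$ for $3\le r\le t/2$, that $|v|+r|\nabla v|\le A$ at $r=t/2$, and that $|v|\le A_0$ at $r=3$.
\begin{enumerate}
\item If $\beta=0$, then $\|v(r\cdot)\|_{L^2_\omega}\les A\log^2(t/r)+A_0/r$ for $3\le r\le t/2$.
\item If $\beta=1/10$ and $A_0=A$, then $|\nabla v|\les A\mu$ for $6\le r\le t/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bar v$ be the circular mean of $v$, and $\psi=\|v-\bar v\|_{L^2_\omega}$. Where $\psi>0$, Wirtinger's inequality gives $E^2\psi\ge\psi-CA(r/t)^\beta$. Since $(E^2-1)r^{-1}=0$ and $(E^2-1)r^\beta=-(1-\beta^2)r^\beta$, the comparison principle yields
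\[
\psi\les A(r/t)^\beta+A_0/r .
\]
Also $|E^2\bar v|\le A(r/t)^\beta$. Integrating this twice, starting from $r=t/2$, proves (1).

In case (2), $E\bar v(r)=E\bar v(3)+O(A(r/t)^\beta)$. Integration against $dr/r$ over $[3,t/2]$ shows that $|E\bar v(3)|\les A/\log t$. We estimate $\nabla(v-\bar v)$ by the interior gradient estimate on a disc of radius $r/2$. Altogether,
\[
r|\nabla v|\les A\big(1/\log t+(r/t)^{1/10}+1/r\big)\les Ar\mu.\qedhere
\]
\end{proof}

\section{A priori estimates}\label{sec-3}

We use the standard local theory for \eqref{eq}; see \cite{DH} and \cite[Section 9]{KSS02}. There is a unique smooth local solution, and it is supported in $\{r\le R_0+t-t_0\}$. It can be continued as long as $\|U\|_{L^\infty}$ stays small and $\|\pa^{\le200}u\|$ stays bounded. On any fixed time interval it exists and satisfies $\|\pa^{\le200}u\|\le C\ep$ when $\ep$ is small, with $C$ depending on the interval.

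Since \eqref{order} remains true when $p$ or $q$ is decreased, we assume $2\le p\le4$ and $\max(p,3)\le q\le5$. Let $N=198$ and $K=99$, and note that $6$ divides $N$. Define
\begin{gather*}
X(t,Q)=Q^{-1/2}\||u|_{N+1}\|_{L^2(\rho\le Q)},\qquad
Y(t)=\||\pa u|_{N+1}\|,\\
Z(t)=t^{1/2}\|\chi(4r/t)|\pa u|_{K+1}\|_{\mathcal B}.
\end{gather*}
The strength of the nonlinear terms is measured by $\la=\la_0+\la_1+\la_2$, where
\[
\la_0=\ep^{p-1}t^{-(p-1)/2},\qquad \la_1=t\,(\ep^pt^{1-p/2})^{q-1},\qquad
\la_2=\begin{cases}\ep^2t^{-4/5},&q=3,\\0,&q\ge4,\end{cases}
\]
and by
\begin{equation}\label{eta}
\eta=\int_1^T\la(t)\,dt+\sup_{1\le t\le T}t\la(t).
\end{equation}
Note that $\eta\ge\ep^{p-1}$. For a large constant $M$, the growth allowed to the low norm is described by
\[
e(t,Q)=\ep Q^{-2/5}+M^6\ep\int_1^t\min(1,\tau/Q)^{2/5}\la_0(\tau)\,d\tau,
\qquad e_*(t)=e(t,t).
\]

Throughout this section $u$ is a smooth solution on $[t_0,T]$ such that, for all $t\in[t_0,T]$ and $Q\ge1$,
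\begin{gather}
Y(t)\le M\ep,\qquad X(t,Q)\le Me(t,Q),\label{b1}\\
Z(t)\le M\ep,\qquad |u|_{K+1}+\mu^{-1}|\pa u|_{K+1}\le Mt^{-1/2}e(t,\rho).\label{b2}
\end{gather}
We take $M$ large, and then $\eta$ small depending on $M$. Implicit constants do not depend on $M$, $T$ or $\ep$. The symbol $M'$ denotes a function of $M$, which may change from line to line, such that $M'\ge1$ and $M'/M\to0$ as $M\to\infty$. Write $\Box_H=\Box-H^{jk}(U)\pa_j\pa_k$.

\begin{proposition}[Nonlinear terms]\label{prop-nl}
There is a function $h(t)\ge|H(U)|+|\pa(H(U))|$, with $\int_{t_0}^Th\,dt+\sup th\le1/M$, such that
\begin{equation}\label{n1}
|\Box_H\Ga^\al u|\le h\,(|\pa u|_k+\mu|u|_k),\qquad[\al]\le k\le N+1 .
\end{equation}
For $[\al]\le N$ we can write $\Box\Ga^\al u=\pa_jG^j+P$, where
\begin{equation}\label{n2}
|G|+\mu^{-1}|P|\le h|u|_{N+1},\qquad
\|G\|_{\mathcal M}+\|P\|_{\mathcal N}\les M^5\ep\la_0 .
\end{equation}
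\end{proposition}

\begin{proposition}[Decay near the obstacle]\label{prop-loc}
For $t_0\le Q\le T$,
\[
\||u|_{N-3}\|_{L^2(I_Q\times\Om_3)}\le M'e_*(Q).
\]
\end{proposition}

\begin{proposition}[Energy and low norm]\label{prop-XY}
The bounds \eqref{b1} hold with the factor $M$ replaced by $M'$.
\end{proposition}

\begin{proposition}[Pointwise bounds]\label{prop-pt}
The bounds \eqref{b2} hold with the factor $M$ replaced by $M'$.
\end{proposition}

At $t=t_0$, \eqref{b1}--\eqref{b2} hold with a fixed constant in place of the factor $M$. Choose $M$ so large that this constant, and the $M'$ of the last two propositions, are at most $M/2$. A continuity argument and the local theory then give the following result.

\begin{proposition}[Existence]\label{prop-ex}
There are $M$ and $\eta_0>0$ such that, if $\eta\le\eta_0$, the solution exists on $[t_0,T]$ and satisfies \eqref{b1}--\eqref{b2}.
\end{proposition}

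\subsection{Proof of Proposition \ref{prop-nl}}
We first record some properties of $e$. It is nonincreasing in $Q$, while $Q^{2/5}e$ is nondecreasing. Also $e_*(t)\approx e_*(Q)$ for $t\in I_Q$. Since $M^6\eta\le1$,
\begin{equation}\label{e1}
e\le2\ep,\qquad \sum_{Q\le T}e_*(Q)+\int_1^Te_*(t)\frac{dt}t\les\ep .
\end{equation}
Moreover,
\[
e(t,Q)\les\ep Q^{-2/5}+M^6\ep\,t\la_0(t)\,(t/Q)^{1/6}.
\]
For $p\le3$ this follows from $\min(1,\tau/Q)^{2/5}\le(\tau/Q)^{1/6}$. For $p=4$ the first term suffices, since $\tau^{2/5-3/2}$ is integrable. As $q/6<1<2q/5$, we deduce that
\begin{gather}
t^{-(q-1)/2}\sum_{Q\le t}Q\,e(t,Q)^q\les\ep\la_0\,(1+M^{6q}t\la_1)\les\ep\la_0,\label{e2}\\
t^{-(q-1)/2}\sup_{1\le Q\le t}Q\,e(t,Q)^{q-1}\les M^{6q}\la.\label{e3}
\end{gather}

By Taylor's formula, the right side of \eqref{eq} equals $F(u,0)+B^j(U)\pa_jU$, with $B^j$ smooth and $B^j=O(|U|^{p-1})$. Set
\[
\kappa_1=|U|_K^{p-1},\qquad\kappa_2=|U|_K^{p-2}|\pa U|_K,\qquad\kappa_3=|u|_K^{q-1}.
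\]
By \eqref{b2}, \eqref{e1} and \eqref{e3}, we have $\kappa_1+\mu^{-1}(\kappa_2+\kappa_3)\le C_M\la$. We take $h$ to be a large multiple of $C_M\la$.

When the Leibniz rule is applied with $[\al]\le N+1$, at most one factor has weight greater than $K$. Hence $|\Ga^\al F(u,0)|\les\kappa_3|u|_k$. The remaining terms of $\Box\Ga^\al u$ are constant multiples of products $\Ga^\beta(B(U))\,\pa\Ga^{\beta'}U$ with $[\beta]+[\beta']\le k$. Those with $[\beta']\le K$ are $O(\kappa_2|U|_k)$. Those with $[\beta']>K$ are $O(\kappa_1|\pa u|_k)$, apart from $H^{jl}\pa_j\pa_l\Ga^\al u$. This proves \eqref{n1}.

For \eqref{n2}, write each term with $[\beta']>K$ as
\[
\pa\big(\Ga^\beta(B(U))\,\Ga^{\beta'}U\big)-\pa\Ga^\beta(B(U))\,\Ga^{\beta'}U .
\]
We obtain $|G|\les\kappa_1|u|_{N+1}$ and $|P|\les(\kappa_2+\kappa_3)|u|_{N+1}$. This gives the pointwise bound, and also $\|G\|_{\mathcal M}\les M^p\ep\la_0$. By \eqref{b1},
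\[
\|P\|_{\mathcal N}\les M\sum_{Q\le t}e(t,Q)\sup_{\Sigma_Q}\mu^{-1}(\kappa_2+\kappa_3).
\]
Recall that $\mu^{-1}\le\rho$. The contribution of $\kappa_3$ is $O(M^q\ep\la_0)$, by \eqref{e2}. For $\kappa_2$ we use the bound on $Z$ when $Q\le t/4$, and the pointwise bound in \eqref{b2} for the two remaining values of $Q$. Its contribution is $O(M^p\ep\la_0)$. \qed

\subsection{Proof of Proposition \ref{prop-loc}}
The functions $\pt^aD^cu$ vanish on $\pa\K$. By \eqref{locequiv}, Poincar\'e's inequality, and \eqref{hardy} applied to $\chi\Ga^\al u$,
\begin{equation}\label{poin}
\||u|_k\|_R\les\||\pa u|_k\|,\qquad \||u|_{N+2}\|_R+\|\mu|u|_{N+1}\|\les Y .
\end{equation}
Here we used that $6c\le N+2$ implies $6c\le N$. Now $\pt=D/t$, $\Delta u=\pt^2u-\Box u$ and $h\le1/t$. So \eqref{n1} and \eqref{poin} give
\begin{equation}\label{l1}
\||\pt u|_{N-4}\|_R+\||\Delta u|_{N-5}\|_R\les Y/t .
\end{equation}
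By elliptic regularity for the Dirichlet problem, it follows that
\begin{equation}\label{l2}
\|D^cu\|_{H^{N-3-6c}(\Om_R)}\les\|D^cu\|_{R+1}+Y/t,\qquad 6c<N .
\end{equation}

For $\Ga^\al=\pt^a\Omega^bS^c$, we remove the boundary values of $\Ga^\al u$ by setting
\[
w_\al=\Ga^\al u-z_\al,\qquad
z_\al=\begin{cases}(1-\chi)\Ga^\al u,&b\ge1,\\(1-\chi)\pt^a(S^c-D^c)u,&b=0.\end{cases}
\]
Then $w_\al|_{\pa\K}=0$, and $z_\al=0$ if $b=c=0$. On a bounded set, $\Omega$ and $E$ cost only one derivative, and $S^c-D^c=\sum_{i\ge1}\binom ciE^iD^{c-i}$. Hence
\begin{equation}\label{z}
|z_\al|_k\les1_{r\le2}\,|u|_{[\al]+k-5}.
\end{equation}

Fix $c<N/6$ and $3\le R\le N$. Let $w=w_\al$ and $z=z_\al$ with $\Ga^\al=S^c$. By \eqref{l1}--\eqref{l2},
\begin{equation}\label{beta}
\|\pa^{\le2}z\|+\|w-D^cu\|_R\les\ell(t):=\sum_{c'<c}\|D^{c'}u\|_{R+1}+Y/t .
\end{equation}

\subsubsection{An estimate on the scale $Q$}
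Let $\zeta=1-\chi(4r/Q)$, $J=\|\nabla(\zeta w)\|$ and $W=\||u|_{N+1}\|$. For $t\in I_Q$, we have
\[
\|w\|+\|Sw\|\les W\les MQ^{1/2}e_*(Q).
\]
Multiply $\Box w=\pa_jG^j+P-\Box z$ by $\zeta^2w$ and integrate over $\Om$. This gives
\begin{align*}
J^2+\frac d{dt}\int\zeta^2w\cdot(\pt w-G^0)={}&\|\zeta\pt w\|^2+\||\nabla\zeta|w\|^2\\
&-\int\pa_j(\zeta^2w)\cdot G^j+\int\zeta^2w\cdot(P-\Box z).
\end{align*}
On the support of $\zeta$ we have $r\le t/2$, and
\[
t\zeta\pt w=\zeta Sw+(E\zeta)w-E(\zeta w).
\]
Therefore $\|\zeta\pt w\|\le J/2+CW/Q$. By \eqref{n2}, \eqref{hardy} and \eqref{beta}, the right side of the integrated identity is at most $J^2/2+C(W^2/Q^2+\ell^2)$. The integral under $d/dt$ is $O(W^2/Q)$, because $\int\zeta w\cdot E(\zeta w)=-\|\zeta w\|^2$. Integration over $I_Q$ yields
\begin{equation}\label{cacc}
\|J\|_{L^2(I_Q)}\les Me_*(Q)+\|\ell\|_{L^2(I_Q)} .
\end{equation}

\subsubsection{Gain of a small constant}
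Let $0<\sigma<1$. Since $\int^\infty\mu_1\,dr=\infty$, there is a compactly supported cutoff $\xi(r)$, equal to $1$ for $r\le N$, with $|\nabla\xi|\le\sigma\mu_1$. Suppose $Q$ is so large that $\zeta=1$ on its support. We have
\[
\|\nabla(\xi w)\|^2=\||\nabla\xi|w\|^2-\int\xi^2w\cdot(\Delta S^cu-\Delta z).
\]
By \eqref{hardy}, the first term on the right is $O(\sigma^2J^2)$. Using \eqref{l1}, \eqref{beta} and Poincar\'e's inequality for the second, we get
\[
\|D^cu\|_R\les\|\nabla(\xi w)\|+\ell\les\sigma J+\ell+C_\sigma Y/t .
\]
Note that $\|Y/t\|_{L^2(I_Q)}\le M\ep Q^{-1/2}\le MQ^{-1/10}e_*(Q)$. Insert \eqref{cacc}, iterate in $c$, and then apply \eqref{l1}--\eqref{l2}. The result is
\[
\||u|_{N-3}\|_{L^2(I_Q\times\Om_3)}\les(\sigma+C_\sigma Q^{-1/10})Me_*(Q)\les\sigma Me_*(Q)
\]
for $Q\ge Q_\sigma$, where $Q_\sigma$ is independent of $M$.

For $Q\le Q_\sigma$, the local theory bounds the left side by $C_\sigma e_*(Q)$, provided $\ep$ is small depending on $\sigma$. Thus the left side is always at most $(C\sigma M+C_\sigma)e_*(Q)$. It remains to choose $\sigma=\sigma(M)$ tending to zero so slowly that $C_\sigma/M\to0$. \qed

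\subsection{Proof of Proposition \ref{prop-XY}}
\subsubsection{The energy}
By Proposition \ref{prop-loc} and \eqref{e1},
\begin{equation}\label{L2loc}
\||u|_{N-3}\|_{L^2L^2(\Om_3)}\le M'\ep .
\end{equation}
Let $\Ga^\al=\pt^a\Omega^bS^c$. If $[\al]\le N$, then $\|\Box\Ga^\al u\|\les hY$ by \eqref{n1} and \eqref{poin}, while $|\Box z_\al|\les1_{r\le2}|u|_{N-3}$. Since $\int hY\,dt\le\ep$, \eqref{le} gives
\begin{equation}\label{en1}
\|\pa w_\al\|_{L^\infty L^2}+\|\pt w_\al\|_{L^2L^2(\Om_3)}\le M'\ep,\qquad[\al]\le N .
\end{equation}

We claim that
\begin{equation}\label{en2}
\||u|_{N-1}\|_{L^2L^2(\Om_2)}\le M'\ep .
\end{equation}
Indeed, repeated use of elliptic regularity and of $\Delta u=\pt^2u-\Box u$ shows that
\[
\||u|_{N-1}\|_2\les\sum_{a+6c\le N,\ 6c<N}\|\pt^aD^cu\|_3+hY .
\]
Here $hY\le\ep/t$, and the terms with $a=0$ are covered by \eqref{L2loc}. If $a\ge1$, take $\Ga^\al=\pt^{a-1}S^c$. Then $\pt^aD^cu=\pt w_\al+O(|u|_{N-5})$ on $\Om_3$, and \eqref{L2loc}--\eqref{en1} apply. This proves \eqref{en2}.

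Now let $[\al]=N+1$. Then $a\ge1$, because $6$ divides $N$. Hence $w_\al=\pt w_{\al'}$ with $[\al']=N$, and \eqref{en1} bounds $w_\al$ itself in $L^\infty L^2$ and in $L^2L^2(\Om_3)$. By \eqref{n1}, \eqref{poin} and \eqref{z}, we have $\|\Box_Hw_\al+\Box z_\al\|\les hY$. The energy identity for $\Box_H$ has no boundary term, and gives
\[
\|\pa w_\al(t)\|^2\les\ep^2+\int_{t_0}^thY^2d\tau
+\Big|\int_{t_0}^t\!\!\int\pt w_\al\cdot\Box z_\al\,dx\,d\tau\Big| .
\]
Integrate the last term by parts in time. We have $\|\Box z_\al\|\les Y$ and $|\pt\Box z_\al|\les1_{r\le2}|u|_{N-1}$. So the right side is $O((MM'+M'^2)\ep^2)$, by \eqref{en1}--\eqref{en2}. As $\sqrt{MM'}=o(M)$, we conclude that $\|\pa w_\al\|\le M'\ep$ for $[\al]\le N+1$.

To recover the spatial derivatives, use the elliptic estimate
\[
\|\pa\pa^{\le j}v\|\les\sum_{a\le j}\|\pa\pt^av\|+\|\pa^{\le j-1}\Box v\|,\qquad v|_{\pa\K}=0,
\]
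with $v=w_\al$ and $\Ga^\al=\Omega^bS^c$. By \eqref{z} and \eqref{poin}, for $k\le N+1$,
\[
\||\pa u|_k\|\les M'\ep+hY+\||\pa u|_{k-4}\|,
\]
where the last term is absent if $k<6$. Induction on $k$ gives $Y\le M'\ep$.

\subsubsection{The low norm}
The terms of $|u|_{N+1}$ which contain a translation are $O(Y)$ in $L^2$, and so are the $z_\al$. They contribute at most $M'\ep Q^{-1/2}$ to $X$. It remains to treat $w_\al$ with $\Ga^\al=\Omega^bS^c$ and $[\al]\le N$. Apply Proposition \ref{prop-key} with $\Psi=-\Box z_\al$. By \eqref{n2} and Proposition \ref{prop-loc},
\begin{align*}
X(t,Q)\les{}&M'\ep Q^{-1/2}+M^5\ep\int_1^t\min(1,\tau/Q)^{2/5}\la_0\,d\tau\\
&+M'\sum_{Q'\le\min(t,2Q)}(Q'/Q)^{9/20}e_*(Q').
\end{align*}
In the sum, $(Q'/Q)^{2/5}e_*(Q')\les e(t,Q)$, and the remaining factor $(Q'/Q)^{1/20}$ is summable. Thus $X\le M'e$. \qed

\subsection{Proof of Proposition \ref{prop-pt}}
Write $\langle u\rangle_j=|u|_j+\delta|\pa u|_j+\delta^2|\pa^2u|_j$.

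\subsubsection{Estimates on shells}
By \eqref{n1}, for $j\le N$,
\begin{equation}\label{box}
t|\Box u|_j\les M^{-1}\big(|\pa^2u|_j+|\pa u|_j+\delta^{-1}|u|_j\big).
\end{equation}
Insert this in \eqref{ks1}. Since $M$ is large and $\delta\gtrsim1$, we get
\[
\delta|\pa^2u|_j\les|\pa u|_{j+6}+\delta^{-1}|u|_j .
\]
Hence $\delta r|\Box u|_j\les M^{-1}\delta|\pa u|_j+|u|_{j+7}$, and \eqref{ks2} gives
\[
\avg\,\delta|\pa u|_j\les\avg|u|_{j+12}.
\]
These two bounds and the inequality $|v|\les\avg(|v|+\delta|\pa_rv|)$ yield $\langle u\rangle_j\les\avg|u|_{j+24}$. By the Sobolev inequality on the circle,
\begin{equation}\label{shell}
\langle u\rangle_j\les\big(\avg\||u|_{j+30}\|_{L^2_\omega}^2\big)^{1/2},\qquad r\ge3,\quad j\le N-30 .
\end{equation}
With Proposition \ref{prop-XY}, this gives
\begin{equation}\label{outer}
\langle u\rangle_{N-30}\le M't^{-1/2}e(t,\rho),\qquad r\ge t/4 .
\end{equation}
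This proves the pointwise bound for $r\ge t/4$.

\subsubsection{The interior region}
Let $r\le t/2$, so that $\delta\approx r$. Put $A=M't^{-1/2}e_*(t)$, with $M'$ from Proposition \ref{prop-XY}. Then $Y\le At^{9/10}$. By \eqref{shell}, \eqref{poin} and the Sobolev inequality,
\begin{equation}\label{crude}
\langle u\rangle_{N-30}\les At/r\quad\text{for }r\ge3,\qquad
\langle u\rangle_{N-30}\les At^{9/10}\quad\text{for }r\le6 .
\end{equation}
By \eqref{dtt} and \eqref{box},
\begin{equation}\label{lap}
|\Delta u|_j\les(tr)^{-1}\langle u\rangle_{j+12}.
\end{equation}
Thus Proposition \ref{prop-ann}(1) applies to $\Ga^\al u$ for $[\al]\le N-42$, with $A_0\les At^{9/10}$. It gives $\||u|_{N-42}\|_{L^2_\omega}\les A(t/r)^{9/10}$ for $r\ge3$. We use \eqref{shell} again for $6\le r\le t/4$, and \eqref{crude} elsewhere, to obtain $\langle u\rangle_{N-72}\les A(t/r)^{9/10}$. Then \eqref{lap} gives
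\begin{equation}\label{lap2}
|\Delta u|_{N-84}\les Ar^{-2}(r/t)^{1/10}\quad\text{on }\Om_{t/2}.
\end{equation}
Compare each component of $\pm\Ga^\al u$ with a multiple of the superharmonic function $2-(r/t)^{1/10}$. By the maximum principle,
\begin{equation}\label{max}
\sup_{\Om_{t/2}}|\Ga^\al u|\les A+\sup_{\pa\K}|\Ga^\al u|,\qquad[\al]\le N-84 .
\end{equation}

We claim that $|D^cu|\les A$ on $\Om_R$, for each fixed $R$ and $6c\le N-84$. For bounded $t$ this follows from \eqref{poin}, so let $t\ge4R$. Suppose the claim holds for all $c'<c$. Since $Y/t\le A$, \eqref{l2} gives $|S^cu-D^cu|\les A$ on $\Om_R$. As $D^cu$ vanishes on $\pa\K$, \eqref{max} gives $|S^cu|\les A$, and the claim follows.

The claim and \eqref{l1}--\eqref{l2} show that $|u|_{N-84}\les A$ on $\pa\K$. By \eqref{max}, the same bound holds on $\Om_{t/2}$. We can now apply Proposition \ref{prop-ann}(2), in view of \eqref{lap2}. For the time derivative we use $t\pt=S-E$. The result is
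\[
|u|_{N-90}+\mu^{-1}|\pa u|_{N-90}\les A,\qquad r\le t/4 .
\]
Since $K+1\le N-90$ and $e_*(t)\le e(t,\rho)$, the pointwise bound is proved.

\subsubsection{The bound for $Z$}
Let $v=\Ga^\al u$ with $[\al]\le K+1$. Set $\tilde\chi=\chi(4r/t)$ and $V=(\pt-\pa_r)(r^{1/2}v)$. Then
\[
(\pt+\pa_r)(\tilde\chi V)=\tilde\chi r^{1/2}\Box v
+\tilde\chi r^{-3/2}\big(\Omega^2v+\tfrac14v\big)+4\rho t^{-2}\chi'(4r/t)V .
\]
We have $\|e(t,\rho)\|_{\mathcal B}\les te_*(t)$, because $e(t,\rho)\le e_*(t)(t/\rho)^{2/5}$. So, by \eqref{outer}, the last two terms have $\mathcal B$ norm at most $M'e_*(t)/t$. For the first term, note that
\[
|\Box v|\les|u|_{K+2}^{p-1}\big(|\pa u|_{K+1}+|\pa^2u|_{K+1}\big)+|u|_{K+1}^q .
\]
We use $Z\le M\ep$ for the factor $|\pa u|_{K+1}$ and \eqref{outer} for all other factors. In view of \eqref{e2}, the first term has $\mathcal B$ norm at most $C_M\ep\la_0$.

The flow of $\pt+\pa_r$ preserves $\rho$ and $\omega$. Integrating along it and using \eqref{e1}, we find
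\[
\|\tilde\chi V(t)\|_{\mathcal B}\les\ep+C_M\eta\ep+M'\ep .
\]
Finally, $t(\pt+\pa_r)=S+\rho\pa_r$. So, for $r\ge t/4$,
\[
t^{1/2}|\pa v|\les|V|+t^{-1/2}\big(|v|_6+\rho|\pa v|\big)\les|V|+M't^{-1}e(t,\rho).
\]
Taking $\mathcal B$ norms gives $Z\le M'\ep$. \qed

\section{Global existence}\label{sec-4}

The following statement contains Theorem \ref{thm-1}.

\begin{theorem}\label{thm-1-2}
Under the assumptions of Theorem \ref{thm-1}, the solution is global and satisfies
\[
Y(t)\les\ep,\qquad |u|_{K+1}+\mu^{-1}|\pa u|_{K+1}\les\ep\,t^{-1/2}\rho^{-2/5}.
\]
\end{theorem}

\begin{proof}
We may take $p=q=4$. Then $\la=\ep^3t^{-3/2}+\ep^{12}t^{-2}$, so $\eta\les\ep^3$ for every $T$. Hence Proposition \ref{prop-ex} applies for all $T$ once $\ep$ is small. In this case $e(t,Q)\les\ep Q^{-2/5}$, and the estimates are contained in \eqref{b1}--\eqref{b2}.
\end{proof}

\section{Long time existence}\label{sec-5}

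Since the shift of time by $t_0$ only changes $c_0$ and $\ep_0$, Theorem \ref{thm-2} follows from the next statement.

\begin{theorem}\label{thm-2-2}
Under the assumptions of Theorem \ref{thm-2}, let $T$ be the right side of \eqref{table}, with $c_0$ small. Then the solution exists on $[t_0,T]$ and satisfies
\[
Y(t)\les\ep,\qquad |u|_{K+1}\les\ep t^{-1/2},\qquad
\||u|_{N+1}\|\les\ep t^{1/10}+\ep^pt^{2-p/2}.
\]
\end{theorem}

Here $M$ has been fixed. The estimates follow from \eqref{b1}--\eqref{b2}, because $e\le2\ep$ and $e_*(t)\les\ep t^{-2/5}+\ep^pt^{(3-p)/2}$. By Proposition \ref{prop-ex}, we need only check that $\eta\le\eta_0$ when $c_0$ and $\ep$ are small.

\subsection{Case 1}
Let $p=2$. We may take $q=3$, so that $\la=\ep t^{-1/2}+\ep^4t+\ep^2t^{-4/5}$. For $T=c_0\ep^{-2}$,
\[
\eta\les\ep T^{1/2}+\ep^4T^2+\ep^2T^{1/5}\les c_0^{1/2}+\ep^{8/5}.
\]

\subsection{Case 2}
Let $p=q=3$, so that $\la=\ep^2t^{-1}+\ep^6+\ep^2t^{-4/5}$. For $T=c_0\ep^{-6}$,
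\[
\eta\les\ep^2\log T+\ep^6T+\ep^2T^{1/5}\les c_0+\ep^{4/5}.
\]

\subsection{Case 3}
Let $p=3$ and $q=4$, so that $\la=\ep^2t^{-1}+\ep^9t^{-1/2}$. For $T=c_0\ep^{-18}$,
\[
\eta\les\ep^2\log T+\ep^9T^{1/2}\les c_0^{1/2}+\ep .
\]

\subsection{Case 4}
Let $p=3$ and $q\ge5$. We may take $q=5$, so that $\la=(\ep^2+\ep^{12})t^{-1}$. For $T=\exp(c_0\ep^{-2})$ we get $\eta\les c_0+\ep^2$. This finishes the proof of Theorem \ref{thm-2-2}. \qed

\section{Upper bound of the lifespan}\label{sec-6}

We prove Theorem \ref{thm-3}, allowing also $q=2$. The argument combines the reduction to one dimension in \cite{Zh}, the combined effect of \cite{HZ}, and the harmonic test function used in \cite{ZH,LLWW}.

The initial time is again $0$. Our normalization of $\K$ only puts positive constants in front of the two terms of \eqref{model}, and we omit them. Let $g\ge0$ be smooth and radial, supported in $\{2\le r\le5\}$, with $g=1$ for $3\le r\le4$. Then $u$ vanishes for $r\ge t+5$. We may assume that $T$ is large.

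For $\omega\in\mathbb S^1$, let
\[
\Pi(t,\omega)=\{3\le x\cdot\omega-t\le4,\ r\le t+5\},\qquad
V(t)=\int_{\Pi(t,\omega)}\pt u\,dx .
\]
The area of $\Pi(t,\omega)$ is $O((1+t)^{1/2})$. For $y>1$, the integral of $u$ over the line $\{x\cdot\omega=y\}$ solves a one dimensional wave equation with a nonnegative source. Differentiating d'Alembert's formula in $t$ and using H\"older's inequality, we get
\[
V(t)\gtrsim\ep+\int_0^t\!\!\int_{\Pi(\tau,\omega)}|\pt u|^p\,dx\,d\tau
\gtrsim\ep+\int_0^t(1+\tau)^{-(p-1)/2}V(\tau)^p\,d\tau .
\]
Since $V$ is finite on $[0,T]$, this forces
\begin{equation}\label{up1}
\ep^{p-1}\int_0^T(1+t)^{-(p-1)/2}dt\les1 .
\end{equation}
It also gives $\int_{\Pi(t,\omega)}|\pt u|^p\,dx\gtrsim\ep^pt^{-(p-1)/2}$ for $t\ge1$. A given $x$ lies in $\Pi(t,\omega)$ only for a set of $\omega$ of measure $O(t^{-1/2})$. Integrating in $\omega$, we obtain
\[
\int_{r\ge t}|\pt u|^p\,dx\gtrsim\ep^pt^{1-p/2},\qquad t\ge1 .
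\]

Let $\phi$ be the positive harmonic function in $\Om$ which vanishes on $\pa\K$ and equals $\log r+O(1)$ at infinity. Put $I(t)=\int u\phi\,dx$. Then $I(0)=0$, $I'(0)>0$, and
\[
I''=\int(|\pt u|^p+|u|^q)\phi\,dx .
\]
The first term gives $I(T/2)\gtrsim\ep^pT^{3-p/2}\log T$. By H\"older's inequality, the second gives $I''\gtrsim(T^2\log T)^{1-q}I^q$ on $[T/2,T]$. A positive increasing solution of $I''\ge kI^q$ with initial value $I_0$ exists only for a time $O((kI_0^{q-1})^{-1/2})$. Therefore
\begin{equation}\label{up2}
T^2\big(\ep^pT^{1-p/2}\big)^{q-1}\les1 .
\end{equation}

The first and fourth upper bounds in Theorem \ref{thm-3} follow from \eqref{up1}. The second and third follow from \eqref{up2}, and so does the bound $T\les\ep^{-1}$ for $p=q=2$. \qed

\end{document}
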